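\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\TC{{\mathsf{TC}}}
\def\UTC{\widetilde{\TC}}
\def\cD{\mathcal D}
\def\cat{{\mathsf{cat}}}
\def\secat{{\mathsf{secat}}}

\begin{document}

\title[A Short Proof of an Upper Bound for Topological Complexity]{A Short Proof of an Upper Bound\\ for Topological Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M30; Secondary 55P99}
\keywords{topological complexity, sectional category, barycentric subdivision}

\begin{abstract}
Farber, Grant, Lupton and Oprea proved that $\TC(X)\le\TC^\cD(X)+\UTC(X)$, and that the last term can be replaced by $\lceil(2\dim X-k)/(k+1)\rceil$ when the universal cover of $X$ is $k$-connected. We obtain each inequality by writing down a colouring of the simplices of a fine triangulation. The second colouring gives, with no additional work, the stronger estimate
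$$\TC(X)\le\frac{2\dim X+k\,\TC^\cD(X)}{k+1}.$$
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{sectional category} $\secat(f)$ of a fibration $f\colon E\to B$ is the least $n$ such that $B$ is a union of $n+1$ open sets over each of which $f$ has a continuous section. Farber's \emph{topological complexity} $\TC(X)$ is the sectional category of the endpoint fibration
$$\pi_X\colon X^I\to X\times X,\qquad \gamma\mapsto(\gamma(0),\gamma(1));$$
it measures how many continuous rules are needed to plan motions in $X$ \cite{Far}.

Dranishnikov \cite{Dr1} showed that $\TC(X)\le\TC(K(\pi,1))+\dim X$ for a finite complex $X$ with fundamental group $\pi$. Farber, Grant, Lupton and Oprea refined this by means of two invariants, $\TC^\cD(X)$ and $\UTC(X)$, whose definitions are recalled in \S\ref{sec:tc}. Their main theorem is the following.

\begin{introtheorem}[\cite{FGLO}]\label{thm:main}
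For every connected CW complex $X$,
\begin{equation}\label{eq:sum}
\TC(X)\le\TC^\cD(X)+\UTC(X).
\end{equation}
If the universal cover $\tilde X$ is $k$-connected, $k\ge0$, then also
\begin{equation}\label{eq:dim}
\TC(X)\le\TC^\cD(X)+\left\lceil\frac{2\dim X-k}{k+1}\right\rceil .
\end{equation}
\end{introtheorem}

In \cite{FGLO}, inequality (\ref{eq:sum}) rests on a quoted theorem of Kolmogorov--Ostrand type (see \cite{Os}), which enlarges an open cover to one of high multiplicity. Inequality (\ref{eq:dim}) is then deduced from a bound on $\UTC(X)$. That step exchanges open covers for closed filtrations and computes the complements of skeleta by the nerve theorem. The extensions to higher topological complexity by Paul and Sen \cite{PS}, and to towers of fibrations by Farber and Oprea \cite[\S5]{FO}, keep this two-step scheme.

The proof given here needs no multiple covers, closed filtrations or nerves, and it reaches (\ref{eq:dim}) without estimating $\UTC(X)$. We triangulate so finely that each simplex $\sigma$ lies in a member of each of the covers defining $\TC^\cD(X)$ and $\UTC(X)$, and we let $a(\sigma)$ and $b(\sigma)$ be the least indices of such members. The two inequalities come from colouring $\sigma$ by
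$$a(\sigma)+b(\sigma)\qquad\text{and by}\qquad\left\lfloor\frac{\dim\sigma+k\,a(\sigma)}{k+1}\right\rfloor$$
respectively, and taking one open set for each colour. The second colouring proves more than (\ref{eq:dim}).

\begin{introtheorem}\label{thm:mean}
If $X$ is a connected finite dimensional CW complex and $\tilde X$ is $k$-connected, $k\ge1$, then
\begin{equation}\label{eq:mean}
\TC(X)\le\frac{2\dim X+k\,\TC^\cD(X)}{k+1}.
\end{equation}
In particular, $\TC(X)\le\dim X+\frac12\TC^\cD(X)$ for every such $X$.
\end{introtheorem}

The closest precedent for (\ref{eq:mean}) is Dranishnikov's bound of the same shape for Lusternik--Schnirelmann category \cite{Dr2}, proved with a refinement of the Kolmogorov--Ostrand technique and the Borel construction. We recover it in Remark \ref{rem:cat}. The version for $\TC$ appears to be new, and it is sharp for every $k$ (Example \ref{ex:sharp}).

Several ingredients are familiar. Adding the indices of two covers is the idea behind the product inequalities for $\cat$ and $\TC$ \cite{CLOT,Far}. Grouping dimensions in blocks of $k+1$ underlies the use of complements of skeleta in \cite{OS,Dr2,FGLO}, and also Srinivasan's short dimension-theoretic proofs of bounds for $\cat$ \cite{Sr}. Passing between open covers and colourings of a fine triangulation is standard for amenable covers; see for instance \cite{CCM}. Our contribution is the choice of colourings, which does all of this in a single step.

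Throughout, fibrations are Hurewicz fibrations, simplices are closed, and a simplicial complex is identified with its realisation in the weak topology. An inequality with infinite right-hand side is vacuous. The two standard facts about triangulations that we use are stated in \S\ref{sec:app}.

\section{The Invariants $\TC^\cD$ and $\UTC$}\label{sec:tc}

This section recalls the setting of \cite{FGLO}. Let $X$ be a connected CW complex with fundamental group $\pi$, and let $\tilde X\times_\pi\tilde X$ be the quotient of $\tilde X\times\tilde X$ by the diagonal action. The endpoint fibration factors as
\begin{equation}\label{eq:tower}
X^I\stackrel{p}{\longrightarrow}\tilde X\times_\pi\tilde X\stackrel{q}{\longrightarrow}X\times X .
\end{equation}
Here $q$ is the covering associated with the diagonal subgroup $\Delta\subset\pi\times\pi$, and $p(\gamma)=[\tilde\gamma(0),\tilde\gamma(1)]$ for any lift $\tilde\gamma$ of $\gamma$. The map $p$ is continuous, being the end of a lift through $q$ of the homotopy $(\gamma,t)\mapsto(\gamma(0),\gamma(t))$.

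\begin{definition}\label{def}
The number $\TC^\cD(X)$ is the least $m$ for which $X\times X$ has an open cover $U_0,\dots,U_m$ such that each homomorphism $\pi_1(U_i,u)\to\pi_1(X\times X,u)$, $u\in U_i$, has image in a conjugate of $\Delta$.

The number $\UTC(X)$ is the least $n$ for which $X\times X$ has an open cover $V_0,\dots,V_n$ such that $p$ has a section over each $q^{-1}(V_j)$.
\end{definition}

\begin{lemma}\label{lem:tower}
One has $\TC^\cD(X)=\secat(q)$. The map $p$ is a fibration, and its fibres are $(k-1)$-connected if $\tilde X$ is $k$-connected.
\end{lemma}

\begin{proof}
Open subsets of $X\times X$ are locally path connected. So the lifting criterion for coverings, applied to each component, shows that the condition on $U_i$ holds exactly when $q$ has a section over $U_i$.

To lift a homotopy $H$ through $p$ from a given initial lift, lift $qH$ through the fibration $qp=\pi_X$. The result covers $H$, by uniqueness of lifts through $q$. Finally, a fibre of $p$ consists of one homotopy class of paths with fixed endpoints, so it is homotopy equivalent to the identity component of $\Omega X$. It is therefore path connected, with $j$-th homotopy group $\pi_{j+1}(X)\cong\pi_{j+1}(\tilde X)$ for $j\ge1$.
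\end{proof}

\section{Colourings and the Sum Inequality}\label{sec:sum}

We work with an arbitrary pair of fibrations
$$E\stackrel{p}{\longrightarrow}\overline B\stackrel{q}{\longrightarrow}B,$$
where $B$ admits a homotopy equivalence $h\colon K\to B$ from a simplicial complex $K$. Suppose that $\secat(q)=m$ is finite, and fix an open cover $U_0,\dots,U_m$ of $B$ with sections $s_i\colon U_i\to\overline B$ of $q$.

\begin{proposition}\label{prop:sum}
If $B$ has an open cover $V_0,\dots,V_n$ with sections $t_j\colon q^{-1}(V_j)\to E$ of $p$, then $\secat(qp)\le m+n$.
\end{proposition}

Before proving this we explain how a colouring gives an open cover. The barycentric subdivision $K'$ has a vertex $\hat\sigma$ for each simplex $\sigma$ of $K$, and a simplex for each chain $\sigma_0\subsetneq\dots\subsetneq\sigma_l$; that simplex is a subset of $\sigma_l$. A \emph{colouring} is any function $w$ from the simplices of $K$ to $\{0,\dots,N\}$. Let $K_r\subset K'$ be the subcomplex of chains all of whose members have colour $r$. We call the connected components of $K_0,\dots,K_N$ the \emph{pieces} of $w$.

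\begin{lemma}\label{lem:colour}
Let $f\colon E\to B$ be a fibration. If $h|_C$ lifts through $f$ for every piece $C$ of $w$, then $\secat(f)\le N$.
\end{lemma}

\begin{proof}
Write points of $K'$ in barycentric coordinates, $x=\sum x_\sigma\hat\sigma$, and put
$$\mu_r(x)=\sum_{w(\sigma)=r}x_\sigma,\qquad W_r=\{x:\mu_r(x)>0\}.$$
The sets $W_0,\dots,W_N$ are open and cover $K$. Straight segments deform the inclusion $W_r\to K$ to the map
$$\rho_r\colon W_r\to K_r,\qquad \rho_r(x)=\frac1{\mu_r(x)}\sum_{w(\sigma)=r}x_\sigma\hat\sigma .$$
Let $g$ be a homotopy inverse of $h$. The $N+1$ open sets $g^{-1}(W_r)$ cover $B$, and the inclusion $g^{-1}(W_r)\to B$ is homotopic to $h\rho_rg$. The latter map lifts through $f$, because $h$ lifts on each component of $K_r$. By homotopy lifting, the inclusion lifts too.
\end{proof}

Subdivide $K$ so that each $h(\sigma)$ lies in some $U_i$ (Lemma \ref{lem:fine}), and define
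$$a(\sigma)=\min\{i: h(\sigma)\subset U_i\}.$$
This function has two evident properties.
\begin{itemize}
\item[(A)] If $\sigma\subset\tau$, then $a(\sigma)\le a(\tau)$.
\item[(B)] If $a(\sigma)=a(\tau)$ whenever $\sigma\subsetneq\tau$ have the same colour, then every piece $C$ satisfies $h(C)\subset U_i$ for some $i$.
\end{itemize}
Indeed, in (B) the function $a$ agrees at the two ends of each edge of $C$, so it takes a single value $i$ on the vertices of $C$; and each simplex of $C$ lies in the largest member of its chain.

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Choose the subdivision so that each $h(\sigma)$ also lies in some $V_j$. Then $b(\sigma)=\min\{j:h(\sigma)\subset V_j\}$ has the analogues of (A) and (B). Colour by
$$w(\sigma)=a(\sigma)+b(\sigma)\in\{0,\dots,m+n\}.$$
If $\sigma\subsetneq\tau$ have the same colour, then (A) forces $a(\sigma)=a(\tau)$ and $b(\sigma)=b(\tau)$. By (B), every piece $C$ has $h(C)\subset U_i\cap V_j$ for some $i$ and $j$. Thus $t_js_ih|_C$ is defined and lifts $h|_C$ through $qp$. Now apply Lemma \ref{lem:colour}.
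\end{proof}

For the tower (\ref{eq:tower}), Lemma \ref{lem:product} supplies $h$ and Lemma \ref{lem:tower} gives $m=\TC^\cD(X)$. Taking $n=\UTC(X)$ proves inequality (\ref{eq:sum}).

\section{The Bound by Connectivity and Dimension}\label{sec:dim}

We keep the notation of \S\ref{sec:sum}.

\begin{theorem}\label{thm:general}
If $\dim K\le d<\infty$ and the fibres of $p$ are $(k-1)$-connected, $k\ge0$, then
$$\secat(qp)\le\left\lfloor\frac{d+km}{k+1}\right\rfloor .$$
\end{theorem}

\begin{proof}
Colour by
$$w(\sigma)=\left\lfloor\frac{\dim\sigma+k\,a(\sigma)}{k+1}\right\rfloor\le\left\lfloor\frac{d+km}{k+1}\right\rfloor .$$
If $\sigma\subsetneq\tau$ have the same colour, then their numerators differ by at most $k$:
$$(\dim\tau-\dim\sigma)+k\,\big(a(\tau)-a(\sigma)\big)\le k .$$
The first bracket is at least $1$, and the second is non-negative by (A). Hence $a(\tau)=a(\sigma)$ and $\dim\tau-\dim\sigma\le k$. The equality and (B) show that every piece $C$ has $h(C)\subset U_i$ for some $i$. The inequality shows that a chain of one colour has at most $k+1$ members, so $\dim C\le k$.

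The map $s_ih|_C\colon C\to\overline B$ now lifts through $p$, one skeleton at a time: the fibres are non-empty, and for $1\le j\le k$ the obstruction on a $j$-simplex lies in $\pi_{j-1}$ of a fibre, which is trivial. This lifts $h|_C$ through $qp$, and Lemma \ref{lem:colour} applies.
\end{proof}

\begin{proof}[Proof of (\ref{eq:dim}) and of Theorem \ref{thm:mean}]
We may assume that $d=2\dim X$ and $m=\TC^\cD(X)$ are finite. By Lemmas \ref{lem:tower} and \ref{lem:product}, Theorem \ref{thm:general} applies to the tower (\ref{eq:tower}) and gives
$$\TC(X)\le\left\lfloor\frac{d+km}{k+1}\right\rfloor\le m+\left\lfloor\frac{d}{k+1}\right\rfloor=m+\left\lceil\frac{d-k}{k+1}\right\rceil .$$
This contains both (\ref{eq:mean}) and (\ref{eq:dim}). The last assertion of Theorem \ref{thm:mean} is the case $k=1$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. We close with a special case and an example.

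\begin{remark}\label{rem:cat}
Let $P\tilde X$ be the based path space, and apply Theorem \ref{thm:general} to $P\tilde X\to\tilde X\to X$. The composite has contractible total space, so its sectional category is $\cat(X)$. Writing $\cat_1(X)$ for the sectional category of the universal covering, we get
$$\cat(X)\le\frac{\dim X+k\,\cat_1(X)}{k+1}$$
when $\tilde X$ is $k$-connected. This is Dranishnikov's theorem \cite{Dr2}, where $\cat_1(X)$ appears as the category of the classifying map $X\to K(\pi,1)$.
\end{remark}

\begin{example}\label{ex:sharp}
For $k,l\ge1$ let $X=(S^1\vee S^1)^l\times(S^{k+1}\vee S^{k+1})$. Then $\dim X=l+k+1$ and $\tilde X$ is $k$-connected. The covering $q$ is pulled back from a covering of the $2l$-dimensional complex $(S^1\vee S^1)^{2l}$, so $\TC^\cD(X)\le2l$, and (\ref{eq:mean}) gives $\TC(X)\le2l+2$.

Each of the $l+1$ factors of $X$ has mod $2$ cohomology generators $u,v$ with
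$$(u\otimes1+1\otimes u)(v\otimes1+1\otimes v)=u\otimes v+v\otimes u\ne0 .$$
The K\"unneth formula and the zero-divisor bound of \cite{Far} give $\TC(X)\ge2l+2$. Hence $\TC^\cD(X)=2l$ and (\ref{eq:mean}) is an equality. The right-hand side of (\ref{eq:dim}) exceeds $\TC(X)$ by $\lfloor2l/(k+1)\rfloor$, which is unbounded in $l$.
\end{example}

\section{Appendix: Triangulations}\label{sec:app}

The following textbook facts allow us to treat arbitrary CW complexes. When $X$ is a finite simplicial complex, one can take $K$ to be a triangulation of $X\times X$, and only the Lebesgue number lemma is needed.

\begin{lemma}[{\cite[Theorem 16.4]{Mun}}]\label{lem:fine}
Given an open cover of a simplicial complex, there is a subdivision in which every simplex lies in a member of the cover.
\end{lemma}

\noindent We applied this to the covers $\{h^{-1}(U_i)\}$ and $\{h^{-1}(U_i\cap V_j)\}$. Subdivision changes neither the space nor its dimension.

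\begin{lemma}\label{lem:product}
For every CW complex $X$, the space $X\times X$ is homotopy equivalent to a simplicial complex of dimension at most $2\dim X$.
\end{lemma}

\begin{proof}
Let $Y$ be $X\times X$ with the CW topology given by the product cells. The identity $Y\to X\times X$ is a weak equivalence, since $Y$ carries the associated compactly generated topology \cite[Theorem A.6]{Hat}. A product of two CW complexes has CW homotopy type \cite[Proposition 3]{Mil}, so this map is a homotopy equivalence by Whitehead's theorem. Finally, every CW complex is homotopy equivalent to a simplicial complex of the same dimension \cite[Theorem 2C.5]{Hat}.
\end{proof}

\begin{thebibliography}{FGLO}

\bibitem[CCM]{CCM} P. Capovilla, A. Casali and M. Moraschini, \emph{The flipping principle for boundedly acyclic covers and colorings}, arXiv:2610.35222.

\bibitem[CLOT]{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, \emph{Lusternik--Schnirelmann Category}, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.

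\bibitem[Dr1]{Dr1} A. Dranishnikov, \emph{On topological complexity of twisted products}, Topology Appl. \textbf{179} (2015), 74--80.

\bibitem[Dr2]{Dr2} A. Dranishnikov, \emph{An upper bound on the LS category in presence of the fundamental group}, Algebr. Geom. Topol. \textbf{19} (2019), 3601--3614.

\bibitem[Far]{Far} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem[FGLO]{FGLO} M. Farber, M. Grant, G. Lupton and J. Oprea, \emph{An upper bound for topological complexity}, Topology Appl. \textbf{255} (2019), 109--125; arXiv:1807.03994.

\bibitem[FO]{FO} M. Farber and J. Oprea, \emph{Sequential parametrized topological complexity and related invariants}, arXiv:2209.01990.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Mil]{Mil} J. Milnor, \emph{On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. \textbf{90} (1959), 272--280.

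\bibitem[Mun]{Mun} J. R. Munkres, \emph{Elements of Algebraic Topology}, Addison-Wesley, 1984.

\bibitem[OS]{OS} J. Oprea and J. Strom, \emph{Lusternik--Schnirelmann category, complements of skeleta and a theorem of Dranishnikov}, Algebr. Geom. Topol. \textbf{10} (2010), 1165--1186.

\bibitem[Os]{Os} P. A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem[PS]{PS} A. K. Paul and D. Sen, \emph{An upper bound for higher topological complexity and higher strongly equivariant complexity}, arXiv:1912.05141.

\bibitem[Sr]{Sr} T. Srinivasan, \emph{On the Lusternik--Schnirelmann category of Peano continua}, arXiv:1212.0899.

\end{thebibliography}

\end{document}
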